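\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage{url}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\T{\mathbf{T}}

\def\proof{\par\medskip\noindent {\bf Proof.}{\hskip1em}}
\def\qed{~\vrule height .9ex width .8ex depth -.1ex}

\def\eps{\epsilon}
\def\vol{\mathrm{vol}}
\def\area{\mathrm{area}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ques}{Question}

\title{A doubly warped product with a discontinuous isoperimetric profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\small
ABSTRACT: Nardulli and Pansu proved that the isoperimetric profile of a complete Riemannian 3-manifold can be discontinuous. A short proof is given, using a diagonal metric on $\R\times\T^2$, Fubini's theorem and the area formula.
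\par\medskip
R\'ESUM\'E : Nardulli et Pansu ont montr\'e que le profil isop\'erim\'etrique d'une vari\'et\'e riemannienne compl\`ete de dimension 3 peut \^etre discontinu. On en donne une preuve courte, \`a l'aide d'une m\'etrique diagonale sur $\R\times\T^2$, du th\'eor\`eme de Fubini et de la formule de l'aire.}
\end{quote}

\section{Introduction}

\subsection{The problem}

By a \emph{domain} in a Riemannian manifold $M$, we mean a smooth compact submanifold with boundary, of codimension $0$ and not necessarily connected. The \emph{isoperimetric profile} of $M$ is the function
\begin{eqnarray*}
I_M(v)=\inf\{\area(\partial\Omega)\,;\,\Omega\subset M \textrm{ a domain},\ \vol(\Omega)=v\},\qquad 0<v<\vol(M).
\end{eqnarray*}

\begin{ques}
If $M$ is complete and connected, must $I_M$ be continuous?
\end{ques}

Continuity was proved by Gallot for compact manifolds \cite{Gallot}, by Nardulli and Russo for manifolds of finite volume \cite{NR}, by Mu\~noz Flores and Nardulli under bounded geometry \cite{MN}, and by Ritor\'e in the presence of a strictly convex Lipschitz exhaustion function \cite{Ritore}.

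In general, the answer is no. After Adams, Morgan and Nardulli had found a counterexample among manifolds with density \cite{AMN}, Nardulli and Pansu produced a Riemannian one, in dimension 3 \cite{NP}. It is a connected sum of Heisenberg nilmanifolds. Their proof relies on Pansu's isoperimetric inequality in the Heisenberg group and on a compactness theorem for sets of bounded Carnot-Carath\'eodory perimeter.

Papasoglu and Swenson then obtained a counterexample in dimension 2, as well as 3-spheres of unit volume which are hard to cut \cite{PS}. Their proofs rely on the existence of expander graphs, and on a case by case study of the way a domain meets the pieces attached to the vertices.

\subsection{The result}

We give an elementary proof of the theorem of Nardulli and Pansu, in the following form. Write $\T=\R/\Z$.

\begin{thm}
\label{main}
The connected non compact 3-manifold $M=\R\times\T^2$ carries a complete smooth Riemannian metric such that
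\begin{eqnarray*}
I_M(1)\geq\frac{1}{12}\qquad\textrm{and}\qquad\liminf_{v\to 1^+}I_M(v)=0.
\end{eqnarray*}
In particular, $I_M$ is discontinuous.
\end{thm}

The overall plan is the one of \cite{AMN} and \cite{NP}. One lines up blocks of volume slightly larger than 1, separated by thin necks. A whole block is enclosed at almost no cost, but enclosing volume exactly 1 forces one to cut through blocks. The difficulty lies in finding blocks that are hard to cut.

Here, a block consists of two flat chambers placed side by side in $\R\times\T^2$. Call the coordinates $(s,x,y)$. The $s$ direction is short throughout the block, the $x$ direction is short in the first chamber, and the $y$ direction is short in the second. In each chamber, the remaining direction is long, so that the volume is not small. Any point of the first chamber is joined to any point of the second by three short coordinate moves, and a surface of bounded area meets only a small proportion of these paths. This observation replaces both the Heisenberg inequality and the expanders. Since blocks and necks are slabs of the same product, no connected sum is needed either.

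The tools are classical. Bounding an area from below by coordinate projections is the method of Loomis and Whitney \cite{LW}. Bounding a cut from below by counting the paths that must cross it is the method of canonical paths of Jerrum and Sinclair \cite{JS}. Projections along short circles serve a related purpose in the work of Glynn-Adey and Zhu \cite{GZ}, which builds on a construction of Burago and Ivanov \cite{BI}. Shrinking two directions and stretching the third is also the mechanism behind the nilmanifolds of \cite{NP} and the metrics with large first eigenvalue of \cite{Bleecker}. No result of these papers is used below.

The proof extends to all dimensions $\geq 3$ (see \ref{higher}). Unlike \cite{PS}, it gives nothing for surfaces.

\section{Isoperimetry in slabs}

\subsection{Diagonal metrics}

On $M=\R\times\T^2$, consider a metric
\begin{eqnarray}\label{metric}
g=c(s)^2\,ds^2+a(s)^2\,dx^2+b(s)^2\,dy^2,\qquad abc=1,
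\end{eqnarray}
where $a$, $b$, $c$ are smooth positive functions on $\R$. Its volume element is $ds\,dx\,dy$, so the volume of a slab $J\times\T^2$ is the length of the interval $J$. The torus $\{s\}\times\T^2$ has area $a(s)b(s)=1/c(s)$.

Let $\pi_s$, $\pi_x$, $\pi_y$ be the projections that forget the coordinate $s$, $x$, $y$ respectively. Denote by $|\cdot|$ the Lebesgue measure in the two remaining coordinates.

\begin{lem}[Projection along a short direction]\label{proj}
Let $S$ be a compact subset of a smooth surface in $M$. If $c=\eps$ on $S$, then
\begin{eqnarray*}
|\pi_s(S)|\leq\eps\,\area(S).
\end{eqnarray*}
The same bound holds for $\pi_x$ if $a=\eps$ on $S$, and for $\pi_y$ if $b=\eps$ on $S$.
\end{lem}

\proof
The 1-forms $c\,ds$, $a\,dx$, $b\,dy$ are orthonormal. Since $abc=1$, the 2-form
\begin{eqnarray*}
dx\wedge dy=c\,(a\,dx)\wedge(b\,dy)
\end{eqnarray*}
has norm $c$. Thus the restriction of $\pi_s$ to the surface has Jacobian at most $\eps$ at every point of $S$. By the area formula, the measure of the image is at most the integral of the Jacobian. In the other two cases, use $ds\wedge dy$ and $ds\wedge dx$, whose norms are $a$ and $b$. \qed

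\subsection{Blocks}

\begin{defi}
Let $0<\eps\leq 1$ and $m=\frac{1+\eps}{2}$. Let $J$ be a compact interval containing two disjoint compact intervals $X$ and $Y$, each of length $m$. Call the slab $B=J\times\T^2$ an \emph{$\eps$-block} if
\begin{eqnarray*}
c=\eps\textrm{ on }J,\qquad a=\eps\textrm{ on }X,\qquad b=\eps\textrm{ on }Y.
\end{eqnarray*}
Its \emph{chambers} are $C=X\times\T^2$ and $C'=Y\times\T^2$.
\end{defi}

\begin{prop}[Blocks are hard to cut]\label{block}
Let $B$ be an $\eps$-block and let $\Omega$ be a domain in $M$. If $v=\vol(\Omega\cap(C\cup C'))$ is at most $1$, then
\begin{eqnarray*}
\area(\partial\Omega\cap B)\geq\frac{v}{6}.
\end{eqnarray*}
\end{prop}

\proof
Say that a pair $(p,q)\in C\times C'$ is \emph{separated} if exactly one of $p$, $q$ belongs to $\Omega$. We estimate the product measure $\mu$ of the set of separated pairs in two ways.

Let $\alpha=\vol(\Omega\cap C)$ and $\beta=\vol(\Omega\cap C')$. Since $\alpha+\beta=v\leq 1$,
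\begin{eqnarray}\label{lower}
\mu=\alpha(m-\beta)+(m-\alpha)\beta=mv-2\alpha\beta\geq mv-\frac{v^2}{2}\geq\frac{\eps v}{2}.
\end{eqnarray}

Next, join $p=(s,x,y)$ to $q=(s',x',y')$ by three coordinate arcs,
\begin{eqnarray*}
(s,x,y)\longrightarrow(s,x',y)\longrightarrow(s',x',y)\longrightarrow(s',x',y').
\end{eqnarray*}
The first lies in $C$, the second in $B$ and the third in $C'$. If the pair is separated, one of these arcs meets $\partial\Omega$. Therefore
\begin{eqnarray*}
(s,y)\in\pi_x(\partial\Omega\cap C),\quad\textrm{or}\quad(x',y)\in\pi_s(\partial\Omega\cap B),\quad\textrm{or}\quad(s',x')\in\pi_y(\partial\Omega\cap C').
\end{eqnarray*}
By Lemma \ref{proj}, each of these three projections has measure at most $\eps A$, where $A=\area(\partial\Omega\cap B)$. Each condition involves two of the six coordinates of $(p,q)$. The other four range over a set of measure $m$, $m^2$ and $m$ respectively. Since $m\leq 1$, Fubini's theorem gives
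\begin{eqnarray}\label{upper}
\mu\leq(m+m^2+m)\,\eps A\leq 3\eps A.
\end{eqnarray}
Comparing (\ref{lower}) with (\ref{upper}) yields $A\geq v/6$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{The metric}

For $n\in\Z$, let $\eps_n=2^{-|n|}/24$ and $m_n=\frac{1+\eps_n}{2}$, so that $\sum_n\eps_n=\frac{1}{8}$. Cut $\R$ into consecutive intervals $[s_n,s_{n+1}]$ of length $1+5\eps_n$. Cut $[s_n,s_{n+1}]$ in turn into six compact intervals, with the following lengths from left to right,
\begin{eqnarray*}
\underbrace{\eps_n}_{N_n},\quad\eps_n,\quad\overbrace{\underbrace{m_n}_{X_n},\quad\eps_n,\quad\underbrace{m_n}_{Y_n}}^{J_n},\quad\eps_n.
\end{eqnarray*}
Thus $N_n$, $X_n$, $Y_n$ are the first, third and fifth intervals, and $J_n$ is the union of the third, fourth and fifth. Choose smooth positive functions $c$ and $a$ on $\R$ such that
\begin{eqnarray*}
c=\eps_n^{-1}\textrm{ on }N_n,\qquad c=\eps_n\textrm{ on }J_n,\qquad a=\eps_n\textrm{ on }X_n,\qquad a=\eps_n^{-2}\textrm{ on }Y_n.
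\end{eqnarray*}
This is possible, since each function is prescribed on a locally finite family of disjoint compact intervals. Set $b=1/(ac)$ and define $g$ by (\ref{metric}). Then $b=\eps_n$ on $Y_n$, so $B_n=J_n\times\T^2$ is an $\eps_n$-block. The blocks $B_n$ are pairwise disjoint.

A curve that crosses the neck $N_n\times\T^2$ has length at least $\int_{N_n}c\,ds=1$. There are infinitely many necks on either side of any point, so every bounded subset of $M$ lies in a compact slab. Hence $g$ is complete.

\subsection{The jump at volume 1}

The slab $[s_n,s_{n+1}]\times\T^2$ is a domain of volume $1+5\eps_n$. Its two boundary tori lie in necks, and have areas $\eps_n$ and $\eps_{n+1}$. Therefore
\begin{eqnarray*}
I_M(1+5\eps_n)\leq\eps_n+\eps_{n+1},
\end{eqnarray*}
which tends to $0$ as $n\to+\infty$.

Now let $\Omega$ be any domain of volume 1, and let $v_n\leq 1$ be the volume of the part of $\Omega$ that lies in the two chambers of $B_n$. The complement of all the chambers has volume $4\sum_n\eps_n=\frac{1}{2}$, so $\sum_n v_n\geq\frac{1}{2}$. By Proposition \ref{block},
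\begin{eqnarray*}
\area(\partial\Omega)\geq\sum_n\area(\partial\Omega\cap B_n)\geq\frac{1}{6}\sum_n v_n\geq\frac{1}{12}.
\end{eqnarray*}
Thus $I_M(1)\geq\frac{1}{12}$, and Theorem \ref{main} is proved. \qed

\subsection{Higher dimensions}\label{higher}

In dimension $d\geq 3$, let $x$ range over $\T^{d-2}$ and read $dx^2$ as $\sum_i dx_i^2$ in (\ref{metric}). Replace the constraint by $a^{d-2}bc=1$, and prescribe $a=\eps_n^{-2/(d-2)}$ on $Y_n$, so that again $b=\eps_n$ there. Lemma \ref{proj} holds for hypersurfaces, with the same proof. In Proposition \ref{block}, pass from $x$ to $x'$ one coordinate at a time. The path now has $d$ arcs, and (\ref{upper}) becomes $\mu\leq d\,\eps A$. Nothing else changes, and one gets a complete metric on $M=\R\times\T^{d-1}$ with $I_M(1)\geq\frac{1}{4d}$ and $\liminf_{v\to1^+}I_M(v)=0$.

\noindent
Keywords: Isoperimetric profile, Doubly warped product, Canonical paths.

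\medskip\noindent
Mathematics Subject Classification: 53C20, 49Q20.

\end{document}
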